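\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bt}{{\boldsymbol\tau}}
\newcommand{\Kb}{\overline K_G}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
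\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Parahoric torsors and unitary representations]
{Parahoric torsors and unitary representations:\\
a direct proof of the Balaji--Seshadri theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a parahoric group scheme, with split simply connected
semisimple generic fibre, on a complex projective curve of genus at least
two. Balaji and Seshadri showed that semistable $\cG$--torsors have a normal
projective moduli space, homeomorphic to a space of unitary representations
of a Fuchsian group. We derive this from the Cartan decomposition and
invariance of domain. From moduli theory we take the GIT quotient for
ordinary vector bundles. We assume no case of the Narasimhan--Seshadri
correspondence and no theorem on the semistability of associated bundles.
\end{abstract}
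\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $X$ of genus $g\ge2$, a
finite subset $\cR=\{x_1,\dots,x_m\}$, possibly empty, and positive integers
$n_1,\dots,n_m$. Write $X=\HH/\pi$, where $\HH$ is the upper half plane and
\[
\pi=\Big\langle A_1,B_1,\dots,A_g,B_g,C_1,\dots,C_m\ \Big|\
\prod_j[A_j,B_j]\prod_iC_i=1,\ \ C_i^{n_i}=1\Big\rangle
\]
is the Fuchsian group of this signature. The element $C_i$ fixes a point
above $x_i$, with derivative $\zeta_i=\exp(2\pi\sqrt{-1}/n_i)$ there.

Let $G$ be a simply connected semisimple complex group, with centre $Z$,
maximal torus $T$, cocharacter lattice $Y(T)$ and root homomorphisms $u_r$.
Let $K_G$ be a maximal compact subgroup containing that of $T$. Put
$\fk=\operatorname{Lie}K_G$ and $\Kb=K_G/Z$. Choose \emph{weights}
$\theta_i\in\frac1{n_i}Y(T)$, and let $\tau_i$ be the conjugacy class of
$t_i=(n_i\theta_i)(\zeta_i)$ in $K_G$. Every class of order dividing $n_i$
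arises in this way. The real dimension of $\tau_i$ is the number
$e(\theta_i)$ of roots $r$ with $(\theta_i,r)\notin\Z$.

\begin{defn}
$R=R^\bt(\pi,K_G)$ is the compact space of homomorphisms $\rho:\pi\to K_G$
with $\rho(C_i)\in\tau_i$ for all $i$. We call $\rho$ \emph{irreducible} if
the space $\fk^\rho$ of invariants in the adjoint representation is zero.
\end{defn}

For unitary groups, such representations classify polystable vector bundles
or parabolic bundles, by the theorems of Narasimhan--Seshadri \cite{NS},
Seshadri \cite{Se1,Se2} and Mehta--Seshadri \cite{MS}. Ramanathan
\cite{Ra1,Ra2} treated general $G$ without marked points. With marked points
and arbitrary weights, Balaji and Seshadri \cite{BS} found that the objects
being classified are torsors under the following group schemes.

For $x\in X$ let $A_x=\C[[z]]$ be the completed local ring and $K_x$ its
fraction field. A weight $\theta\in Y(T)\otimes\mathbb Q$ defines the
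parahoric subgroup
\[
\cP_\theta=\big\langle T(A_x),\ u_r(z^{m_r}A_x)\text{ for all roots }r
\big\rangle\subset G(K_x),\qquad m_r=-\lfloor(\theta,r)\rfloor .
\]
Every parahoric subgroup is $G(K_x)$--conjugate to one of these. Let $\cG$
be a \emph{parahoric Bruhat--Tits group scheme associated to $\bt$}. This
means a smooth affine group scheme on $X$, equal to $G\times(X-\cR)$ off
$\cR$, such that $\cG(A_{x_i})=h_i\cP_{\theta_i}h_i^{-1}$ for some
$h_i\in G(K_{x_i})$. Stability, semistability and $S$--equivalence of
$\cG$--torsors with weights $\theta_i$ are recalled in Section 3. We give a
short proof of the main theorem of \cite{BS}.

\begin{theorem}[Balaji--Seshadri]\label{main}
\leavevmode
\begin{enumerate}
\item Semistable $\cG$--torsors have a coarse moduli space $M$, whose points
are their $S$--equivalence classes. It is an irreducible normal projective
variety of dimension
\[
d=(g-1)\dim G+\tfrac12\sum_{i=1}^m e(\theta_i).
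\]
\item Each $\rho\in R$ defines a semistable $\cG$--torsor, and the resulting
map $R/\Kb\to M$ is bijective.
\item This map is a homeomorphism for the classical topology on $M$.
\item It matches conjugacy classes of irreducible homomorphisms with
isomorphism classes of stable torsors.
\end{enumerate}
\end{theorem}

As in \cite{BS}, we view torsors as equivariant $G$--bundles $E$ on a Galois
cover of $X$. At first we keep only those for which one associated vector
bundle $E(V)$ is semistable. For formal reasons they have an irreducible
quasi-projective quotient $M$. The compact space $R/\Kb$ injects into $M$ and
has the same dimension, so invariance of domain forces it to fill $M$. In
particular $M$ is projective. Only then do we show that no semistable torsor
was left out.

One statement, Proposition \ref{key}, carries the argument. It compares two
semistable limits of a family, and it is proved by one Cartan decomposition
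and a count of degrees. It gives the injectivity above, it identifies the
points of $M$ with $S$--equivalence classes, and it gives the last step.

\begin{rem}
We compare this with earlier work and record what is borrowed.
\begin{enumerate}
\item (\emph{Other proofs.}) The proof in \cite{BS} uses the unitary
correspondence for $\pi$--vector bundles \cite{Se2}, the semistability of
associated bundles (\cite{BBN}, cf.\ \cite{RR}), Heinloth's connectedness
theorem \cite{He1}, and a passage to the adjoint group and back through a
central extension of $\pi$. Teleman and Woodward \cite{TW} treat weights off
the affine wall of the alcove, using moduli of ordinary $G$--bundles and the
Yang--Mills flow. The moduli space has since been constructed by a
Hilbert--Mumford analysis of decorated bundles \cite{Ba}, and as a proper
algebraic space by the general theory of \cite{AHH}; see \cite{Ro} for its
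points. To reach representations, these constructions must be combined with
a Hitchin--Kobayashi theorem such as \cite{BGM}, or with descent from the
non-equivariant correspondence (for vector bundles see \cite{BH}). We use
none of these results.

\item (\emph{Borrowed ideas.}) The dictionary of Section 2 is that of
\cite{BS}, and is reproved here. Connecting bundles through their gluing data
goes back to \cite{DS,He1}. Section 4 is the classical easy direction of
\cite{NS,Ra1}, with Ramanan's use of exterior powers (see \cite{Ni}). The
parameter scheme of Section 5 follows \cite{Ra2,BBN,BS}. The continuity
method is that of \cite{NS}. For vector bundles it is well known to become
shorter once a semistable moduli space is available \cite{Ni}, and \cite{BS}
also concludes from a dense compact image. Proposition \ref{key} is a
separatedness statement in the line of Langton \cite{La}. Its closest
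relatives are Heinloth's use of the Cartan decomposition in \cite{He2} and
the $S$--completeness of \cite{AHH}. The maps $f_j$ in its proof are familiar
from the Drinfeld--Lafforgue--Vinberg degeneration \cite{Sch}. Our
contribution is to show that these elementary pieces, in the order described
above, prove the whole theorem.

\item (\emph{What is assumed.}) We use standard algebraic geometry and Lie
theory, including the facts on $G$ listed in \S\ref{facts}, and the GIT
quotient for vector bundles stated as Theorem \ref{git}. The case $m=0$,
$G=SL(n)$ of the proof reproves the Narasimhan--Seshadri theorem for bundles
with trivial determinant.
\end{enumerate}
\end{rem}

\section{Parahoric torsors and $(\Gamma,G)$--bundles}

\subsection{Preliminaries}\label{facts}
Put $k=\C(X)$. We use four classical facts.
\begin{itemize}
\item[(G1)] The centralizer in $G$ of $t\in T$ is connected, so it is
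generated by $T$ and the $u_r(\C)$ with $r(t)=1$ \cite[Theorem 8.1]{St2}.
\item[(G2)] $G(K_x)$ is generated by the groups $u_r(K_x)$ \cite{St3}.
\item[(G3)] Every $G$--torsor over $k$ is trivial \cite[Theorem 1.9]{St1}. By
Hensel's lemma, so is every $G$--torsor over $k[[s]]$.
\item[(G4)] (Cartan decomposition.) $G(k((s)))$ is the union of the sets
$G(k[[s]])\lambda(s)^{-1}G(k[[s]])$ for dominant $\lambda\in Y(T)$
\cite[3.3.3]{Ti}.
\end{itemize}

By Selberg's lemma, $\pi$ has a torsion-free normal subgroup $\pi_0$ of
finite index. Put $Y=\HH/\pi_0$ and $\Gamma=\pi/\pi_0$, and let $p:Y\to X$ be
the quotient by $\Gamma$. A \emph{$(\Gamma,G)$--bundle} is a principal
$G$--bundle on $Y$ with a lift of the $\Gamma$--action commuting with $G$.
Isomorphisms and reductions of structure group are always required to respect
$\Gamma$.

For $x\in X$, let $(n,\theta,\zeta,t)$ stand for
$(n_i,\theta_i,\zeta_i,t_i)$ if $x=x_i$, and for $(1,0,1,1)$ otherwise.
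Choose $y\in Y$ above $x$. Choose coordinates so that the completed local
ring at $y$ is $B_x=\C[[w]]$, with $w^n=z$, and the stabilizer $\Gamma_y$ is
generated by $\gamma:w\mapsto\zeta w$. Put $\Delta=\Delta_x=(n\theta)(w)$.
Then
\begin{equation}\label{delta}
\Delta(\zeta w)=t\,\Delta(w),\qquad
\Delta\,u_r(a)\,\Delta^{-1}=u_r\big(w^{n(\theta,r)}a\big).
\end{equation}

A bundle has \emph{type $\bt$} if, for each $x$, its fibre at $y$ has a point
$\sigma_0$ with $\gamma\sigma_0=\sigma_0t$. This condition is open and closed
in families, since the elements of $G$ of order dividing $n$ form finitely
many closed conjugacy classes. The point $\sigma_0$ extends to a section
$\sigma$ over $\Spec B_x$ with $\gamma\sigma(w)=\sigma(\zeta w)t$. Indeed,
the lifts from one infinitesimal neighbourhood of $y$ to the next form an
affine space, in which the finite group $\Gamma_y$ has a fixed point (cf.\
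\cite{TW}). We call such a section \emph{adapted}.

\subsection{The unit group}

\begin{lemma}\label{unit}
$G(K_x)\cap\Delta^{-1}G(B_x)\Delta=\cP_\theta$.
\end{lemma}

\begin{proof}
The generators of $\cP_\theta$ lie in the left side, by \eqref{delta}.
Conversely, let $h\in G(K_x)$ with $f=\Delta h\Delta^{-1}\in G(B_x)$. Then
$f(\zeta w)=tf(w)t^{-1}$, so $f(0)$ centralizes $t$. By (G1), $f(0)$ is a
product of elements of $T$ and of groups $u_r(\C)$ with $(\theta,r)\in\Z$.
Hence $\Delta^{-1}f(0)\Delta\in\cP_\theta$, and we may assume $f(0)=1$.

Now $f$ is a $B_x$--point of the big cell, with coordinates $f_T\in T(B_x)$
and $f_r\in B_x$. So $h$ also lies in the big cell, with coordinates $f_T$
and $w^{-n(\theta,r)}f_r$. These are defined over $K_x$. They therefore
belong to $T(A_x)$ and $z^{m_r}A_x$.
\end{proof}

\subsection{Patching and invariant direct image}
Let $h=(h_x)$ be a collection of elements $h_x\in G(K_x)$, equal to $1$
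outside a finite set $\cR'\supset\cR$. Take the trivial $(\Gamma,G)$--bundle
on $p^{-1}(X-\cR')$, with its invariant section $e$. Extend it over $Y$ by
formal gluing \cite{BL}, declaring $e\,h_x\Delta_x^{-1}$ and its
$\Gamma$--translates to be regular sections for $x\in\cR'$. By \eqref{delta}
the sections $e\,h_x\Delta_x^{-1}$ are adapted, so we get a bundle $F_h$ of
type $\bt$.

\begin{lemma}\label{line}
Any two bundles of type $\bt$ are the fibres at $0$ and $1$ of a family of
such bundles over $\A^1$.
\end{lemma}

\begin{proof}
A bundle of type $\bt$ has an invariant rational section $e$, by (G3). Choose
adapted sections $\sigma_x$, equal to $e$ for almost all $x$. Each
$\sigma_x\Delta_x$ is $\Gamma_y$--invariant, so it equals $eh_x$ with
$h_x\in G(K_x)$. Thus the bundle is $F_h$. Given $F_h$ and $F_{h'}$, use (G2)
to write $h'_x=h_x\prod_lu_{r_l}(a_l)$ at the finitely many points where they
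differ. Now glue over $\A^1$ with the elements
$h_x\prod_lu_{r_l}(sa_l)\in G(K_x[s])$.
\end{proof}

\begin{prop}\label{dict}
The stack of $(\Gamma,G)$--bundles of type $\bt$ on $Y$ is isomorphic to the
stack of $\cG$--torsors on $X$.
\end{prop}

\begin{proof}
Let $p_*^\Gamma$ denote Weil restriction along $p$ followed by passage to
$\Gamma$--fixed points. Both operations preserve smooth affine schemes
(\cite[\S7.6]{BLR}, \cite[\S3]{Ed}). Let $F=F_h$, with the $h_i$ occurring in
the definition of $\cG$. The group scheme $p_*^\Gamma\Aut(F)$ equals $G$ off
$\cR$. By Lemma \ref{unit}, its group of $A_{x_i}$--points is
$h_i\cP_{\theta_i}h_i^{-1}$. A smooth affine model of $G$ over $A_x$ is
determined by its $A_x$--points \cite[\S1.7]{BT}. Hence
$p_*^\Gamma\Aut(F)=\cG$.

Let $E$ be a family of type $\bt$ over a scheme $S$ of finite type. The
scheme $p_*^\Gamma\Isom(F,E)$ is smooth over $X\times S$. It surjects onto
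$X\times S$ because adapted sections exist. So the families of type $\bt$ are
exactly the equivariant bundles that are isomorphic to $F$ \'etale locally on
$X\times S$. By descent, $E\mapsto p_*^\Gamma\Isom(F,E)$ identifies them with
torsors under $p_*^\Gamma\Aut(F)=\cG$.
\end{proof}

From now on a \emph{bundle} is a $(\Gamma,G)$--bundle of type $\bt$.

\section{Stability and semistability}

\subsection{Definitions}
Fix a Borel subgroup containing $T$. Let $V_j$ be the fundamental
representations of $G$, with highest weights $\varpi_j$. Let
$\ell_j\subset V_j$ be the highest weight line and $P_j$ its stabilizer. Put
$V=\bigoplus_jV_j$.

\begin{defn}
A bundle $E$ is \emph{semistable} (resp.\ \emph{stable}) if
$\deg E_{P_j}(\ell_j)\le0$ (resp.\ $<0$) for every $j$ and every reduction
$E_{P_j}$ of $E$ to $P_j$. The same words apply to the corresponding
$\cG$--torsor.
\end{defn}

This is the definition of \cite[\S6.3]{BS}. It is phrased there with the
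parabolic degree of the invariant direct image of the line bundle, which is
its degree divided by $|\Gamma|$.

Let $E$ be semistable, $E_P$ a reduction to any parabolic subgroup, and $W'$
a $P$--stable subspace of a $G$--module $W$. Then
\begin{equation}\label{ineq}
\deg E_P(W')\le0=\deg E(W).
\end{equation}
To see this, take $P$ standard. The line $\det W'$ in an exterior power of
$W$ is $P$--stable, so its weight is a non-negative combination of the
$\varpi_j$ with $P\subset P_j$.

Up to conjugacy, a parabolic subgroup has the form $P=P(\lambda)$ with
$\lambda\in Y(T)$. It consists of the $b\in G$ for which
$\lambda(s)b\lambda(s)^{-1}$ has a limit as $s\to0$. The limit is the
projection of $P$ onto the centralizer $L$ of $\lambda$. We allow $P=G$.
Given a reduction $E_P$, write $E_L$ for the induced $L$--bundle and
$\gr E_P$ for the extension of $E_L$ to $G$. Extending $E_P$ along the
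homomorphisms $b\mapsto\lambda(s)b\lambda(s)^{-1}$, $s\in\A^1$, gives the
\emph{Rees family}. Its fibre is $\gr E_P$ at $0$ and $E$ elsewhere.

\begin{defn}
A reduction $E_P$ is \emph{admissible} if every character of $P$ gives a line
bundle of degree $0$. \emph{$S$--equivalence} of semistable bundles, or of
the corresponding torsors, is the equivalence relation generated by
$E\sim\gr E_P$ for admissible $E_P$.
\end{defn}

A semistable bundle is stable exactly when it has no admissible reduction to
a proper parabolic subgroup.

\begin{rem}
$S$--equivalence is often phrased as isomorphism of Jordan--H\"older graded
bundles, that is, of the $\gr E_P$ with $E_P$ admissible and $E_L$ stable
\cite{Ra2}. This is the same relation. Any admissible $E_P$ can be refined to
one with stable Levi bundle, and the refinement induces an admissible
reduction of $\gr E_P$ with that same Levi bundle.
\end{rem}

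Call $E$ \emph{$V$--semistable} if $E(V)$ is semistable as an ordinary vector
bundle on $Y$. This is an open condition in families. It implies that $E$ is
semistable, since $E_{P_j}(\ell_j)$ is a subbundle of $E(V)$.

\begin{lemma}\label{gr}
Let $E_P$ be admissible. Then $E$ is $V$--semistable if and only if $\gr E_P$
is.
\end{lemma}

\begin{proof}
The filtration of $V$ by $\lambda$--weights gives a filtration of $E(V)$. Its
quotients have degree $0$, and their sum is $(\gr E_P)(V)$. Each of the two
vector bundles is semistable exactly when all these quotients are.
\end{proof}

\subsection{Two limits of one family}

\begin{prop}\label{key}
Let $\cE$ and $\cE'$ be families of bundles over $\C[[s]]$ that are
isomorphic over $\C((s))$. Suppose their closed fibres $E$ and $E'$ are
semistable. Then there are admissible reductions $E_P$ and $E'_{P'}$ with
$\gr E_P\simeq\gr E'_{P'}$.
\end{prop}

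\begin{proof}
Let $\phi:\cE'\to\cE$ be an isomorphism over $\C((s))$. The completed local
ring of $Y\times\Spec\C[[s]]$ at the generic point of the divisor $s=0$ is
$\C(Y)[[s]]$. Over this ring both families descend to $G$--torsors over
$k[[s]]$, so they have invariant sections $e$ and $e'$ by (G3). By (G4) we
may choose these so that
\[
\phi(e')=e\,\lambda(s)^{-1}
\]
with $\lambda$ dominant. Put $P=P(\lambda)$ and $P'=P(-\lambda)$, with common
Levi subgroup $L$. At $s=0$, $e$ and $e'$ give invariant rational sections of
$E$ and $E'$. Flag varieties are complete, so $eP$ and $e'P'$ extend to
reductions $E_P$ and $E'_{P'}$ over $Y$. The rule $e'\mapsto e$ defines an
equivariant rational isomorphism $\alpha:E'_L\dashrightarrow E_L$. We show
that $\alpha$ is regular and that the reductions are admissible.

Let $a_j=(\lambda,\varpi_j)$, the largest weight of $\lambda$ on $V_j$. Write
$V_j=V_j^+\oplus V_j^-$, where $V_j^+$ has weight $a_j$ and $V_j^-$ is the
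sum of the lower weight spaces. Then $V_j^+$ is $P$--stable and $V_j^-$ is
$P'$--stable. In the frames $e'$ and $e$, the map
\[
s^{a_j}\phi:\cE'(V_j)\longrightarrow\cE(V_j)
\]
has matrix $s^{a_j}\lambda(s)^{-1}$. So it has no pole along $s=0$, and it is
regular everywhere. At $s=0$ its matrix is the projection onto $V_j^+$. It
therefore induces a regular map
\[
f_j:\ E'_L(V_j^+)=E'(V_j)/E'_{P'}(V_j^-)\ \longrightarrow\
E_P(V_j^+)=E_L(V_j^+),
\]
which is generically the isomorphism given by $\alpha$. By \eqref{ineq}, the
source has degree $\ge0$ and the target has degree $\le0$. Since
$\det f_j\neq0$, both degrees vanish and $f_j$ is an isomorphism.

The group $L$ acts faithfully on $\bigoplus_jV_j^+$. Indeed the $\varpi_j$
generate the character group of $T$, so the kernel meets $T$ trivially. Being
normal, it then contains no semisimple element other than $1$. So it is a
unipotent normal subgroup of the reductive group $L$, and is trivial. Thus
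$L$ is a closed subgroup of $GL(\bigoplus_jV_j^+)$. As $\bigoplus_jf_j$ is an
isomorphism over all of $Y$, so is $\alpha$.

Finally, the characters of $L$ are generated by the $\varpi_j$ with
$P\subset P_j$. For these $j$ we have $V_j^+=\ell_j$, and we have just seen
that $E_L(\ell_j)$ and $E'_L(\ell_j)$ have degree $0$.
\end{proof}

\section{Unitary representations of $\pi$}

\subsection{Unitary bundles}
For $\rho\in R$, let $\pi$ act on $\HH\times G$ by
$\gamma(u,b)=(\gamma u,\rho(\gamma)b)$. The quotient by $\pi_0$ is a bundle
$E(\rho)$ of type $\bt$, algebraic by GAGA. The torsor in Theorem
\ref{main}(2) is the one corresponding to $E(\rho)$.

\begin{lemma}\label{unitary}
Let $\rho,\rho'\in R$.
\begin{enumerate}
\item $E(\rho)$ is $V$--semistable.
\item $\gr E_P\simeq E(\rho)$ for every admissible reduction $E_P$ of
$E(\rho)$.
\item $E(\rho)$ is stable if and only if $\rho$ is irreducible.
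\item $E(\rho)\simeq E(\rho')$ if and only if $\rho$ and $\rho'$ are
conjugate under $K_G$. Moreover
$\Aut E(\rho)=Z_{K_G}(\rho)\exp(\sqrt{-1}\,\fk^\rho)$, where $Z_{K_G}(\rho)$
is the centralizer of $\rho(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each $G$--module $W$ a $K_G$--invariant Hermitian metric. A line
subbundle of $E(\rho)(W)$ is a $\pi_0$--equivariant holomorphic map
$f:\HH\to\mathbb P(W)$. Its degree is $-\int_Yf^*\omega$, where $\omega$ is
the Fubini--Study form. So the degree is $\le0$, with equality exactly when
$f$ is constant. Taking for $W$ the exterior powers of $V$ proves (1).

A reduction to $P$ is a $\pi$--equivariant holomorphic map $\HH\to G/P$.
Embedding $G/P$ in some $\mathbb P(W)$, we see that an admissible reduction
is constant. Conversely a constant reduction is flat, hence admissible. As
$K_G$ is transitive on $G/P$, we may conjugate $\rho$ so that the constant is
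the base point. Then $\rho(\pi)\subset K_G\cap P\subset L$, which gives (2).
If $P\ne G$, it follows that $\rho(\pi)$ centralizes the circle
$\lambda(S^1)$, so $\fk^\rho\ne0$. Conversely, the centralizer of a non-zero
element of $\fk$ lies in a proper parabolic subgroup. This proves (3).

An isomorphism $E(\rho)\to E(\rho')$ is a holomorphic map
$f:\HH\to G\subset\operatorname{End}V$ with
$f(\gamma u)=\rho'(\gamma)f(u)\rho(\gamma)^{-1}$. The function $\|f\|^2$
descends to the compact curve $Y$, so $f$ is constant by the maximum
principle. Write $f=c\exp(\sqrt{-1}\,\xi)$ with $c\in K_G$ and $\xi\in\fk$.
By uniqueness of this decomposition, $f\rho=\rho'f$ holds if and only if
$c\rho=\rho'c$ and $\xi\in\fk^\rho$. This proves (4).
\end{proof}

\subsection{A manifold of representations}
Let $R^\circ\subset R$ be the set of $\rho$ with $Z_{K_G}(\rho)=Z$. For such
$\rho$ we have $\fk^\rho=0$, and so $\Aut E(\rho)=Z$.

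\begin{prop}\label{manifold}
$R^\circ/\Kb$ is a non-empty manifold of real dimension $2d$.
\end{prop}

\begin{proof}
The space $R$ is the fibre over $1$ of the map
\[
\chi:K_G^{2g}\times\prod_i\tau_i\longrightarrow K_G,\qquad
(a_j,b_j,c_i)\longmapsto\prod_j[a_j,b_j]\prod_ic_i .
\]
A compact connected semisimple Lie group has a dense subgroup on two
generators, and all its elements are commutators (Auerbach, Got\^o; see
\cite[Chapter 6]{HM}). Take such generators as $a_1,b_1$. Choose the
remaining entries other than $a_2,b_2$ freely, and solve $\chi=1$ for
$a_2,b_2$. This gives a point of $R^\circ$.

Next, $\chi$ is a submersion at each irreducible $\rho$. Trivialize the
tangent bundle of $K_G$ by right translation, and let group elements act on
$\fk$ by $\operatorname{Ad}$. The differential of a factor
$[a,b]=aba^{-1}b^{-1}$ has image $a(1-b)\fk+ab(1-a^{-1})\fk$. That of a
factor $c$ has image $(1-c)\fk$. In $d\chi$, each of these spaces is moved by
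the product of the preceding factors. Let $\xi$ be orthogonal to the image of
$d\chi$ for the Killing form. The first factor shows that $a_1^{-1}\xi$ is
fixed by $b_1$, and then by $a_1$. So $\xi$ is fixed by $a_1$ and $b_1$, and
we can pass to the next factor. In the end $\xi\in\fk^\rho=0$.

The locus where a compact Lie group acts freely on a manifold is open. Hence
$R^\circ$ is a manifold of dimension $(2g-1)\dim G+\sum_ie(\theta_i)$ with a
free action of $\Kb$. The quotient has dimension $2d$.
\end{proof}

\section{The moduli space and the main theorem}

\subsection{A quasi-projective quotient}
A \emph{good quotient} by a reductive group is an invariant affine morphism
that is locally the spectrum of the ring of invariants. We use its standard
properties. It is a surjective categorical quotient. It remains good after
taking the product with a variety. It maps closed invariant sets to closed
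sets. Each fibre contains a unique closed orbit, and this lies in the closure
of every orbit of the fibre.

The following textbook theorem has a purely algebraic proof; see
\cite[\S4.3]{HL} or \cite[\S1]{Si}.

\begin{theorem}[Mumford, Seshadri \cite{Se1}]\label{git}
Fix an ample line bundle $\mathcal O(1)$ on $Y$ and an integer $\nu\gg0$. For
every semistable vector bundle $\cV$ of rank $\dim V$ and degree $0$, the
twist $\cV(\nu)$ is globally generated and has no $H^1$. Pairs consisting of
such a $\cV$ and a basis of $H^0(\cV(\nu))$ are represented by an open
subscheme $Q_V$ of a Quot scheme. The group $H=GL(N)$ of changes of basis
acts on $Q_V$ with a quasi-projective good quotient $U$.
\end{theorem}

\begin{prop}\label{Q}
The stack of $V$--semistable bundles is $[Q/H]$, for a smooth irreducible
variety $Q$ of dimension $d+\dim H$. There is a good quotient $q:Q\to M$, and
$M$ is an irreducible normal quasi-projective variety.
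\end{prop}

\begin{proof}
\emph{Construction.} Let $Q$ classify $V$--semistable bundles $E$ together
with a basis of $H^0(E(V)(\nu))$. It is non-empty by Section 4. Since $G$ is
reductive, we can realize $GL(V)/G$ as a closed orbit in a $GL(V)$--module
$W$. To give $E$ with $E(V)=\cV$ is to give
\begin{itemize}
\item a section $\eta$ of the associated vector bundle $\cV(W)$ with values
in this orbit, and
\item maps $v_\gamma:\cV\to\gamma^*\cV$ for $\gamma\in\Gamma$, with
$v_1=\mathrm{id}$, that satisfy the cocycle identity and preserve $\eta$.
\end{itemize}
Sections of a vector bundle along the fibres of $Y\times Q_V\to Q_V$ are
represented by an affine $Q_V$--scheme of finite type \cite[7.7.6]{EGA}. The
listed conditions are closed, and having type $\bt$ is open and closed. So
$Q$ is a scheme, affine and of finite type over $Q_V$, hence over $U$. The
relative spectrum over $U$ of the $H$--invariant functions on $Q$ is a good
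quotient $M$. It is affine of finite type over $U$, so it is
quasi-projective.

\emph{Smoothness and dimension.} Put $\fg=\operatorname{Lie}G$ and
$\fa=p_*^\Gamma E(\fg)$. The infinitesimal automorphisms, deformations and
obstructions of $E$ are given by $H^i(Y,E(\fg))^\Gamma=H^i(X,\fa)$ for
$i=0,1,2$. As $H^2=0$, the scheme $Q$ is smooth of dimension
$\dim H+h^1(\fa)-h^0(\fa)$. In the frame $\sigma\Delta_x$, with $\sigma$
adapted, the completed stalk of $\fa$ at $x$ is
\[
(\operatorname{Lie}T\otimes A_x)\ \oplus\ \bigoplus_r\fg_r\otimes z^{m_r}A_x .
\]
Here $m_r+m_{-r}$ is $0$ if $(\theta,r)\in\Z$, and $1$ otherwise. So the
Killing form embeds $\fa$ in its dual with cokernel of length
$\sum_ie(\theta_i)$. Hence $\deg\fa=-\frac12\sum_ie(\theta_i)$, and
Riemann--Roch gives $h^1(\fa)-h^0(\fa)=d$.

\emph{Irreducibility.} By Lemma \ref{line}, any two $V$--semistable bundles
lie in a $V$--semistable family over an open subset of $\A^1$. Vector bundles
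on such a base are trivial, so the family lifts to $Q$. As $H$ is connected,
$Q$ is connected. Being smooth, it is irreducible and normal, and so is $M$.
\end{proof}

\subsection{The points of $M$}
Write $[E]\in M$ for the image of a $V$--semistable bundle $E$. For
$\mu\in M$, let $E_\mu$ be the bundle given by the closed orbit over $\mu$.

\begin{prop}\label{limit}
Let $\cE$ be a family of bundles over a smooth connected curve $S$, and let
$0\in S$. Suppose that $E=\cE_0$ is semistable, that $\cE_u$ is
$V$--semistable for $u\ne0$, and that the morphism $u\mapsto[\cE_u]$ extends
to $S$ with value $\mu$ at $0$. Then $\gr E_P\simeq E_\mu$ for some
admissible reduction $E_P$.
\end{prop}

\begin{proof}
After shrinking $S$ around $0$, the family over $S^*=S-\{0\}$ is given by a
morphism $f:S^*\to Q$. Let $D$ be the closure of the image of
\[
H\times S^*\longrightarrow Q\times S,\qquad(h,u)\longmapsto(hf(u),u).
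\]
It is invariant, so its image in $M\times S$ is closed and contains
$(\mu,0)$. Thus $D$ contains a point $(a,0)$ with $q(a)=\mu$. Since $D$ is
closed and invariant, we may take $a$ in the closed orbit.

Choose a curve in $D$ through $(a,0)$ whose generic point lies in the image
of $H\times S^*$. Lift that generic point after a finite extension, and
complete. We get a $\C((s))$--point of $H\times S^*$ whose image extends to a
$\C[[s]]$--point of $Q\times S$ centred at $(a,0)$. Its two components give
two families over $\C[[s]]$. They are isomorphic over $\C((s))$, and their
closed fibres are $E'=E_\mu$ and $E$. Proposition \ref{key} gives admissible
reductions with $\gr E_P\simeq\gr E'_{P'}$.

By Lemma \ref{gr} and the Rees family, $\gr E'_{P'}$ is $V$--semistable and
lies in the closure of the orbit of $E_\mu$. That orbit is closed, so
$\gr E'_{P'}\simeq E_\mu$.
\end{proof}

\begin{cor}\label{points}
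\leavevmode
\begin{enumerate}
\item Every $V$--semistable $E$ has an admissible reduction with
$\gr E_P\simeq E_{[E]}$.
\item For $\rho\in R$, the orbit of $E(\rho)$ in $Q$ is closed.
\item The map $\psi:R/\Kb\to M$, $\rho\mapsto[E(\rho)]$, is injective and
continuous.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Proposition \ref{limit} to a constant family. Then (2) follows
from Lemma \ref{unitary}(2). Injectivity follows from (2) and Lemma
\ref{unitary}(4), as each fibre of $q$ has only one closed orbit.

The formula for $E(\rho)$ defines a holomorphic family over the variety of
homomorphisms $\pi\to G$ of type $\bt$. At a point $\rho$ of $R$, the bundle
$E(\rho)(V)(\nu)$ is globally generated and has no $H^1$. So a basis of its
sections extends holomorphically to a generating basis at nearby points. The
Quot scheme and the schemes of sections used for $Q$ have the same universal
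properties for analytic families (relative GAGA; see \cite[\S5]{Si}). We
obtain a holomorphic map from a neighbourhood of $\rho$ to $Q$. Composing it
with $q$ shows that $\psi$ is continuous.
\end{proof}

\subsection{Properness}

\begin{theorem}\label{onto}
The map $\psi$ is a homeomorphism, and $M$ is projective of dimension $d$.
\end{theorem}

\begin{proof}
Let $\rho\in R^\circ$. The orbit of $E(\rho)$ has finite stabilizer
$\Aut E(\rho)=Z$. So the general orbit in $Q$ has dimension $\dim H$, and
$\dim M\le d$. The orbit of $E(\rho)$ is closed. Having the largest possible
dimension, it is not in the boundary of any other orbit. It is therefore a
whole fibre of $q$.

Let $M_1\subset M$ be the set of points over which every bundle has
automorphism group $Z$. It is constructible, by Chevalley's theorem applied
to the stabilizer scheme over $Q$ with the sections given by $Z$ removed. The
previous paragraph and Lemma \ref{unitary}(4) show that
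$\psi^{-1}(M_1)=R^\circ/\Kb$. By Proposition \ref{manifold}, this is a
non-empty manifold of dimension $2d$.

Such a manifold has no continuous injection into an algebraic set of complex
dimension $<d$. Indeed, by invariance of domain the image would miss the
smooth locus, and one continues by induction with the singular locus. It
follows that $\dim M=d$ and that $M_1$ is Zariski dense. So $M_1$ contains a
non-empty smooth Zariski open subset $M^\circ$ of $M$. For the same reason,
$\psi(R^\circ/\Kb)$ is not contained in $M-M^\circ$.

Thus $\psi^{-1}(M^\circ)\to M^\circ$ is a continuous injection between
non-empty manifolds of dimension $2d$. Its image is open, by invariance of
domain. Its image is closed in $M^\circ$, because $R$ is compact. Since $M$
is irreducible, $M^\circ$ is connected and dense in the classical topology.
So the compact image of $\psi$ contains $M^\circ$, and hence equals $M$.

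A continuous bijection from a compact space to a Hausdorff space is a
homeomorphism. A compact quasi-projective variety is projective.
\end{proof}

\begin{cor}\label{all}
Every semistable bundle is $V$--semistable.
\end{cor}

\begin{proof}
Let $E$ be semistable. By Lemma \ref{line}, there is a family over $\A^1$
with fibre $E$ at $0$ and some $E(\rho)$ at $1$. All but finitely many fibres
are $V$--semistable. Remove the exceptional points other than $0$. Since $M$
is projective, the classifying map extends across $0$. Proposition
\ref{limit} gives an admissible reduction with $\gr E_P\simeq E_\mu$. Now
apply Lemma \ref{gr}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Propositions \ref{dict} and \ref{Q} and Corollary \ref{all}, the stack of
semistable $\cG$--torsors is $[Q/H]$. Since $q$ is a categorical quotient,
every morphism from this stack to a scheme factors uniquely through $M$. For
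an admissible reduction $E_P$, Lemma \ref{gr} and the Rees family give
$[E]=[\gr E_P]$. So $S$--equivalent bundles have the same image in $M$.
Conversely, by Corollary \ref{points}(1), every bundle over $\mu$ is
$S$--equivalent to $E_\mu$. Hence $M$ is the coarse moduli space, and its
points are the $S$--equivalence classes. The rest of (1), and (2) and (3),
follow from Proposition \ref{Q} and Theorem \ref{onto}.

A stable bundle $E$ has no proper admissible reduction, so $E\simeq E_{[E]}$
by Corollary \ref{points}(1). By Theorem \ref{onto} and Corollary
\ref{points}(2), this bundle is $E(\rho)$ for some $\rho\in R$. Parts (3) and
(4) of Lemma \ref{unitary} now show that $\rho\mapsto E(\rho)$ is a bijection
from conjugacy classes of irreducible homomorphisms to isomorphism classes of
stable bundles. This is (4).\qed

\end{document}
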